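# A Short Proof of the Assume-Guarantee Rules for Probabilistic Automata with Uncertainty

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mertens, Quatmann and Katoen proved asymmetric and circular assume-guarantee (AG) rules for parametric probabilistic automata (pPAs) and for convex robust probabilistic automata (rPAs). We give one short, self-contained proof for both models. By the chain rule, the part of a run that a component sees is generated by its own conditional probabilities. It remains to check that the conditional successor distributions lie in the uncertainty sets, and they do because they are averages of marginals. The proof needs no infinite automata, extreme points, bisimulations or automata products, and it assumes no earlier AG rule. It also extends the rules for convex rPAs to fairness and expected rewards. As a further application, we derive the monotonicity rule for pPAs, whose statement needs two qualifications.

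**Keywords:** probabilistic automata, assume-guarantee reasoning, parametric and robust models

## 1. Introduction

**Probabilistic automata.** Segala's probabilistic automata (PAs) [Seg95] model concurrent systems whose components make both nondeterministic and random choices. Components move together on shared labels and separately on all others.

**Assume-guarantee reasoning.** An AG rule proves a property of a composition from properties of its parts. If one component ensures $\mathsf A$, and the other ensures $\mathsf G$ whenever $\mathsf A$ holds, then the composition ensures $\mathsf G$. Kwiatkowska et al. [KNPQ13] established such rules for PAs.

**Two kinds of uncertainty.** In a pPA, transition probabilities are polynomials in parameters that are fixed before execution. In an rPA, an opponent called *nature* picks each successor distribution from an uncertainty set during execution. The main result of Mertens, Quatmann and Katoen [MQK26] is that the asymmetric and circular rules are sound for pPAs (their Theorems 5.2 and 5.4) and for convex rPAs with history-dependent nature (their Theorem 7.19).

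**Example 1.1** (A lossy channel). A channel delivers a message with some probability in $[0.8,0.9]$. The sender tosses a private fair coin before sending. Nature picks $0.8$ after heads and $0.9$ after tails. The channel does not see the coin, so from its point of view the message arrives with probability $0.85$. By convexity, nature could have picked this value for the channel alone.

**Motivation.** The proof in [MQK26] reduces both models to PAs. A convex rPA becomes a PA with possibly uncountably many actions. Strategies are translated in both directions, a bisimulation relates the reduction to composition, and then the rules of [KNPQ13] are applied. We go the other way and treat a PA as an rPA with singleton uncertainty sets. The averaging in Example 1.1 then gives a direct proof of all the rules.

**Contributions.**

- We prove the three theorems above together (Theorem 5.1), from one projection lemma and two elementary facts.
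- The same proof covers fairness and general quantitative objectives for convex rPAs, which [MQK26] leaves to future work.
- We derive the monotonicity rule for pPAs, without assuming graph preservation in the case of partial strategies. Two examples show that this rule needs qualifications for parametric rewards and for fairness.

**Overview.** Section 2 fixes the models. Section 3 proves the projection lemma, Section 4 treats objectives, and Section 5 proves the AG rules. Section 6 and Appendix A concern monotonicity and are not needed for the main theorem. Sections 7 and 8 discuss related work and conclude.

## 2. Preliminaries

### 2.1 Automata and runs

**Definition 2.1.** An *rPA* $\mathcal U$ over a finite alphabet $\Sigma$ has a finite state set $S$, an initial state, and a finite set of actions. Each enabled state-action pair $(s,\alpha)$ has a label in $\Sigma$ and a non-empty *uncertainty set* $\mathbf P(s,\alpha)$ of distributions on $S$. The rPA is *convex* if all these sets are convex; they need not be closed. It is a *PA* if they are all singletons.

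A *pPA* $\mathcal M$ is a PA whose transition probabilities may be polynomials in real parameters. A valuation $v$ is *well-defined* if substituting it gives a PA $\mathcal M[v]$. A *region* is a set of well-defined valuations.

A *path* is a finite or infinite sequence $s_0\alpha_0s_1\dots$ that starts in the initial state and uses enabled pairs. It may contain transitions of probability zero. A finite path $h$ ends in a state $\mathit{last}(h)$. We write $\sqsubseteq$ for the prefix relation.

A (partial) *strategy* $\sigma$ maps each finite path $h$ to a subdistribution $\sigma(h,\cdot)$ on the enabled actions. It is *complete* if this has mass one whenever some action is enabled. A *nature* $\nu$ picks $\nu(h,\alpha)\in\mathbf P(\mathit{last}(h),\alpha)$ for each $h$ and each enabled $\alpha$.

The *run* of $(\sigma,\nu)$ is the following random path $X$. After $h$, it takes action $\alpha$ with probability $\sigma(h,\alpha)$ and draws the next state from $\nu(h,\alpha)$. With the remaining probability it stops. Thus, for $h=s_0\alpha_0\dots s_n$ with prefixes $h_j=s_0\alpha_0\dots s_j$,

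$$\Pr(h\sqsubseteq X)=\prod_{j<n}\sigma(h_j,\alpha_j)\,\nu(h_j,\alpha_j)(s_{j+1}).\tag{1}$$

The distribution of any random path is determined by its prefix probabilities.

### 2.2 Parallel composition

The *alphabet extension* $\mathcal U\langle\Gamma\rangle$ adds, for each label $a\in\Gamma\setminus\Sigma$, a fresh action that has label $a$ and is a probability-one self-loop at every state.

**Definition 2.2.** Let $\mathcal U_i$ be an rPA over $\Sigma_i$ for $i=1,2$, and let $\mathbf P_i$ give the uncertainty sets of $\mathcal U_i\langle\Sigma_1\cup\Sigma_2\rangle$. The composition $\mathcal U_1\parallel\mathcal U_2$ has states $S_1\times S_2$ and starts in the pair of initial states. An action $\beta=(\beta_1,\beta_2)$ is enabled at $(s_1,s_2)$ with label $a$ if each $\beta_i$ is enabled at $s_i$ in $\mathcal U_i\langle\Sigma_1\cup\Sigma_2\rangle$ with label $a$. Its uncertainty set is

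$$\{\mu_1\times\mu_2\mid \mu_i\in\mathbf P_i(s_i,\beta_i)\}.$$

The *convex composition* $\mathcal U_1\parallel^{conv}\mathcal U_2$ takes the convex hull of this set.

These are the operators of [MQK26], with an idle component taking a self-loop. For pPAs, extension and $\parallel$ are defined in the same way and commute with instantiation.

Taking marginals is linear. Hence, for convex components, both operators have the following property.

> **(M)** The $i$-th marginal of every distribution available for $\beta$ at $(s_1,s_2)$ lies in $\mathbf P_i(s_i,\beta_i)$.

## 3. Strategy Projections

We start with a classical fact [RW58], proved here for completeness.

**Lemma 3.1.** *A bounded convex set $K\subseteq\mathbb R^d$ contains every countable convex combination of its points.*

*Proof.* Let $m=\sum_n\lambda_nx_n$ with $x_n\in K$, $\lambda_n>0$ and $\sum_n\lambda_n=1$. The affine hull $H$ of the $x_n$ is closed, so it contains $m$. Suppose $m\notin K$. Separating $m$ from $K\cap H$ within $H$ gives a non-constant affine function $f$ on $H$ with $f(x_n)\ge f(m)$ for all $n$. Since $\sum_n\lambda_nf(x_n)=f(m)$, all these inequalities are equalities. Then $f$ is constant on $H$, a contradiction. ∎

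Fix convex rPAs $\mathcal U_1,\mathcal U_2$, and let $\mathcal U$ be either of their compositions. Let $\mathcal V=\mathcal U_i\langle\Gamma\rangle$ with $i\in\{1,2\}$ and $\Gamma\subseteq\Sigma_1\cup\Sigma_2$.

The *projection* of a path of $\mathcal U$ to $\mathcal V$ deletes the steps whose labels are outside $\Sigma_i\cup\Gamma$ and keeps the $i$-th coordinates of the rest. Deleted steps are self-loops of component $i$, so the result is a path of $\mathcal V$. Here and below we discard the null set of runs in which an added self-loop changes the state.

**Lemma 3.2** (Projection). *Let $X$ be the run of a strategy and a nature $\nu$ of $\mathcal U$. Its projection $Y$ is distributed as the run of a strategy $\tau$ and a nature $\kappa$ of $\mathcal V$.*

*Proof.* Put

$$\tau(h,\alpha)=\Pr(h\alpha\sqsubseteq Y\mid h\sqsubseteq Y),\qquad \kappa(h,\alpha)(s)=\Pr(h\alpha s\sqsubseteq Y\mid h\alpha\sqsubseteq Y),$$

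and make any admissible choice where the condition has probability zero. Each $\tau(h,\cdot)$ is a subdistribution on the enabled actions. By the chain rule, the product (1) for $(\tau,\kappa)$ equals $\Pr(h\sqsubseteq Y)$. So it only remains to show that $\kappa(h,\alpha)\in\mathbf P_i(\mathit{last}(h),\alpha)$ when $\Pr(h\alpha\sqsubseteq Y)>0$.

Split the event $h\alpha\sqsubseteq Y$ according to the history of $X$ at the moment when $Y$ takes this action $\alpha$. This gives countably many disjoint events $g\beta\sqsubseteq X$, where $g$ projects to $h$ and $\beta_i=\alpha$. Given such an event, the next state of $Y$ is distributed as the $i$-th marginal $\nu(g,\beta)_i$. Hence

$$\kappa(h,\alpha)=\sum_{g,\beta}\Pr(g\beta\sqsubseteq X\mid h\alpha\sqsubseteq Y)\;\nu(g,\beta)_i .$$

Each marginal lies in $\mathbf P_i(\mathit{last}(h),\alpha)$ by (M). By Lemma 3.1, so does their average. ∎

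For PAs, all the marginals in this sum are equal, and Lemma 3.1 is not needed.

## 4. Verification of Objectives

The *trace* of a path over an alphabet $\Delta$ is its sequence of labels with those outside $\Delta$ deleted. A run that stops has a finite trace, as in [MQK26, Appendix B].

**Definition 4.1.** An *objective* over $\Delta$ compares one of two quantities with a threshold, using $<$, $\le$, $\ge$ or $>$:

- the probability that the trace over $\Delta$ lies in a measurable language $\mathcal L$ of finite and infinite words;
- the expected total reward of that trace, for non-negative rewards on $\Delta$.

A *query* $\mathsf A$ is a finite conjunction of objectives, and $\Sigma_{\mathsf A}$ is the union of their alphabets. The query is *safe* if each objective has the form $\Pr(\mathcal L)\ge c$, where $\mathcal L$ consists of the words with no prefix in a given set of *bad* finite words.

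Whether a run satisfies $\mathsf A$ depends only on the distribution of its trace over $\Sigma_{\mathsf A}$.

Let $\mathcal C$ be a non-empty family of sets of labels. A run is *$\mathcal C$-fair* if, almost surely, it has infinitely many labels from each $D\in\mathcal C$. We use three classes $\star$ of runs:

- $\mathit{prt}$: the runs of all strategies and natures;
- $\mathit{cmp}$: those with a complete strategy;
- $\mathit{fair}_{\mathcal C}$: those with a complete strategy that are $\mathcal C$-fair.

We write $\mathcal U\models^\star\mathsf A$ if every run in the class satisfies $\mathsf A$. We write $\mathcal U\models^\star\mathsf A\to\mathsf G$ if every run in the class that satisfies $\mathsf A$ also satisfies $\mathsf G$. For a pPA $\mathcal M$, such a statement holds *on a region* $R$ if it holds for $\mathcal M[v]$ for all $v\in R$. Parametric rewards are evaluated at the same $v$ and must be non-negative there.

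A *completion* of $\sigma$ is a complete strategy $\sigma'\ge\sigma$. One always exists: give the missing mass to any enabled action.

**Lemma 4.2.** *Fix a nature, a strategy $\sigma$, and a completion $\sigma'$.*

*(a) If the run of $\sigma$ is almost surely infinite, the run of $\sigma'$ has the same distribution.*

*(b) Every safe query satisfied under $\sigma'$ is satisfied under $\sigma$.*

*Proof.* (a) No mass is missing at any path of positive probability.

(b) The probability of violating a safety language is the sum of (1) over the prefix-minimal paths with a bad trace. No term decreases when $\sigma$ is replaced by $\sigma'$. ∎

## 5. Assume-Guarantee Reasoning

**Theorem 5.1** (Asymmetric and Circular Rules). *Let $\mathcal U_1,\mathcal U_2$ be convex rPAs, and let $\mathcal U$ be $\mathcal U_1\parallel\mathcal U_2$ or $\mathcal U_1\parallel^{conv}\mathcal U_2$. Consider the rule*

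$$\frac{\mathcal U_1\models^{\star_1}\mathsf A\qquad \mathcal U_2\langle\Sigma_{\mathsf A}\rangle\models^{\star_2}\mathsf A\to\mathsf G}{\mathcal U\models^\star\mathsf G}$$

*for $\Sigma_{\mathsf A}\subseteq\Sigma_1$ and $\Sigma_{\mathsf G}\subseteq\Sigma_2\cup\Sigma_{\mathsf A}$, and the rule*

$$\frac{\mathcal U_2\models^{\star_1}\mathsf A_1\qquad \mathcal U_1\langle\Sigma_{\mathsf A_1}\rangle\models^{\star_2}\mathsf A_1\to\mathsf A_2\qquad \mathcal U_2\langle\Sigma_{\mathsf A_2}\rangle\models^{\star_3}\mathsf A_2\to\mathsf G}{\mathcal U\models^\star\mathsf G}$$

*for $\Sigma_{\mathsf A_1}\subseteq\Sigma_2$, $\Sigma_{\mathsf A_2}\subseteq\Sigma_1\cup\Sigma_{\mathsf A_1}$ and $\Sigma_{\mathsf G}\subseteq\Sigma_2\cup\Sigma_{\mathsf A_2}$. Both rules are sound in each of the following settings.*

- ***Safety.*** *The queries are safe, $\star_1=\star=\mathit{cmp}$, and $\star_j=\mathit{prt}$ for $j>1$.*
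- ***Fairness.*** *The queries are arbitrary, $\star_j=\mathit{fair}_{\mathcal C_j}$, and $\star=\mathit{fair}_{\bigcup_j\mathcal C_j}$. Here $\mathcal C_j$ is a non-empty family of subsets of the alphabet of the automaton in premise $j$.*

*The same rules hold for pPAs: if premise $j$ holds on a region $R_j$, the conclusion holds on $\bigcap_jR_j$.*

*Proof.* Fix a run $X$ of $\mathcal U$ in the class $\star$. Take any premise $j$, let $\mathcal V$ be its automaton, and let $Y$ be the projection of $X$ to $\mathcal V$. By Lemma 3.2, $Y$ is distributed as a run of $\mathcal V$. The premise applies to this run:

- In the safety setting, the implications range over all runs. So does the first premise, by Lemma 4.2(b).
- In the fairness setting, $Y$ keeps all labels in the sets of $\mathcal C_j$. Hence it is $\mathcal C_j$-fair, and in particular almost surely infinite. By Lemma 4.2(a), its strategy can be taken to be complete.

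Since $X$ and $Y$ have the same trace over the alphabet of $\mathcal V$, the query or implication in the premise holds for $X$. So $X$ satisfies $\mathsf A$ and $\mathsf A\to\mathsf G$ in the first rule, and $\mathsf A_1$, $\mathsf A_1\to\mathsf A_2$ and $\mathsf A_2\to\mathsf G$ in the second. In both cases it satisfies $\mathsf G$.

For pPAs $\mathcal M_1,\mathcal M_2$ and $v\in\bigcap_jR_j$, apply this to the PAs $\mathcal M_1[v]$ and $\mathcal M_2[v]$, which are convex rPAs. ∎

**Remark 5.2.** That fairness families are non-empty is tacit in [MQK26], and it cannot be dropped. Let $\mathcal U_1$ be a single $a$-loop and $\mathcal U_2$ a single $b$-loop. Let $\mathsf A=\mathsf G$ say that $a$ occurs almost surely. With $\mathcal C_1=\emptyset$ and $\mathcal C_2=\{\{b\}\}$, both premises of the asymmetric rule hold, but always choosing $b$ violates the conclusion.

**Remark 5.3.** The proof uses the composed uncertainty sets only through (M). The rules therefore remain sound if nature may correlate the two components arbitrarily, as long as it respects the marginals. The interval relaxation refuted in [MQK26, Section 7.4] violates (M): in the counterexample there, a transition bounded by $9/10$ receives marginal probability $19/20$.

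## 6. Compositional Reasoning about Monotonicity

Fix pPAs $\mathcal M_1,\mathcal M_2$, a parameter $p$, and an alphabet $\Delta\subseteq\Sigma_1\cup\Sigma_2$. Fix also a measurable language over $\Delta$, or a reward function over $\Delta$ that does not involve $p$. The *value* of a strategy is the resulting probability or expected total reward.

A strategy is *increasing on $R$* if its value at $v$ is at most its value at $v_+$ whenever $v,v_+\in R$ differ only in that $v(p)\le v_+(p)$. It is *fair on $R$* if it is complete and its run is fair at every valuation in $R$. A region is *graph-preserving* if none of its valuations sends a non-zero transition polynomial to zero.

**Lemma 6.1.** *Fix a strategy $\sigma$ of $\mathcal M_1\parallel\mathcal M_2$ and a well-defined valuation $w$ for $\mathcal M_2$. There is a single strategy $\tau$ of $\mathcal M_1\langle\Delta\rangle$ such that, for every well-defined $u$, the projected run of $\sigma$ in $\mathcal M_1[u]\parallel\mathcal M_2[w]$ is distributed as the run of $\tau$ in $\mathcal M_1\langle\Delta\rangle[u]$. The same holds with the components exchanged.*

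*Proof.* Let $\mathcal N$ be $\mathcal M_1$ with every successor distribution replaced by the uniform one on $S_1$. Take $\tau$ from Lemma 3.2 for $\mathcal N\parallel\mathcal M_2[w]$.

Now replace $\mathcal N$ by $\mathcal M_1[u]$. In (1), each step with a label in $\Sigma_1$ gains the factor $|S_1|$ times its transition probability in $\mathcal M_1[u]$. The product of these factors along a path depends only on the projection $h$ of the path; call it $\ell(h)$.

The event $h\sqsubseteq Y$ is the disjoint union of the events $g\sqsubseteq X$ over the prefix-minimal $g$ that project to $h$. So its probability is multiplied by $\ell(h)$. The probability of $h$ under $\tau$ is multiplied by $\ell(h)$ as well, and the two remain equal. ∎

**Theorem 6.2** (Monotonicity). *Let $R_i$ be a region for $\mathcal M_i$, and let $R=R_1\cap R_2$.*

*(a) Suppose that, for $i=1,2$, every strategy of $\mathcal M_i\langle\Delta\rangle$ is increasing on $R_i$. Then every strategy of $\mathcal M_1\parallel\mathcal M_2$ is increasing on $R$.*

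*(b) Let each $R_i$ be graph-preserving, and let $\emptyset\ne\mathcal C_i\subseteq2^{\Sigma_i\cup\Delta}$. Suppose that, for $i=1,2$, every strategy of $\mathcal M_i\langle\Delta\rangle$ that is $\mathcal C_i$-fair on $R_i$ is increasing on $R_i$. Then every strategy of $\mathcal M_1\parallel\mathcal M_2$ that is $(\mathcal C_1\cup\mathcal C_2)$-fair on $R$ is increasing on $R$.*

*Both statements also hold with "decreasing" in place of "increasing".*

*Proof.* Fix $\sigma$ and $v,v_+\in R$ as above. The rewards are the same at $v$ and $v_+$. Let $f(u,w)$ be the value of $\sigma$ in $\mathcal M_1[u]\parallel\mathcal M_2[w]$ with these rewards.

(a) By Lemma 6.1, $f(\cdot,v)$ is the value of one strategy of $\mathcal M_1\langle\Delta\rangle$, and $f(v_+,\cdot)$ is the value of one strategy of $\mathcal M_2\langle\Delta\rangle$. The premises give

$$f(v,v)\le f(v_+,v)\le f(v_+,v_+).$$

(b) First suppose that $\sigma$ is fair in $\mathcal M_1[u]\parallel\mathcal M_2[w]$ for all $u\in R_1$ and $w\in R_2$. By Lemma 4.2(a), the two strategies from (a), once completed, are fair on $R_1$ and $R_2$ respectively. So the same inequalities hold.

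In general, apply Lemma A.1 to the compositions at $v$ and at $v_+$. It gives strategies $\sigma_n$ that fall under the case just treated. Letting $n\to\infty$ gives the inequality for $\sigma$.

For the decreasing case, exchange $v$ and $v_+$. ∎

Theorem 6.5 of [MQK26] does not exclude rewards that involve $p$. Read literally, its fair version also ranges over strategies that are fair at *some* valuation of the region. The next two examples show that our qualifications on these points are needed. Neither affects Theorem 5.1.

**Example 6.3** (Rewards involving $p$). Take two copies of the following pPA. An initial $e$-transition leads to a state $s$ with probability $1-p$, and to a sink otherwise. An $a$-transition leads from $s$ to the sink. Both $s$ and the sink have $e$-loops. Only $a$ is rewarded, with reward $p$.

Every strategy of one copy has value $c\,p(1-p)$ for a constant $c\ge0$, which is increasing on $[1/3,1/2]$. In the composition, taking $a$ whenever possible has value $p(1-p)^2$, which is strictly decreasing there.

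**Example 6.4** (Fairness depends on the valuation). In $\mathcal M_1$, an initial $e$-transition leads to $s_1$ with probability $p$, and to $s_2$ otherwise. Both states have only an $a$-loop. In $\mathcal M_2$, every step has label $b$ and tosses a coin of bias $q$, whose outcome is stored in the state. Take the language $\{a^\omega\}$ over $\Delta=\{a\}$, with $\mathcal C_1=\{\{a\}\}$, $\mathcal C_2=\{\{b\}\}$ and $R_1=R_2=[1/4,3/4]^2$.

Every complete strategy of $\mathcal M_1$ has value $1$, and $\mathcal M_2$ does not involve $p$. So both premises hold, however fairness is quantified.

Let $\sigma$ first take $e$. From $s_2$, it alternates $a$ and $b$. From $s_1$, it repeats $b$ and inserts one $a$ each time heads and tails have occurred equally often. For $q=1/2$ this random walk is recurrent, so $\sigma$ is fair. For $q=3/4$ it is transient, so $\sigma$ is not fair and has the strictly decreasing value $1-p$.

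This also refutes Proposition 2.9 of [MQK26], which asserts that all graph-preserving valuations have the same fair strategies.

## 7. Related Work

**AG reasoning for probabilistic systems.** Projecting a composed execution onto a component is due to Segala [Seg95]. Kwiatkowska et al. [KNPQ13] built their AG rules on this idea, and we follow their plan of projecting and then chaining the premises. Replacing hidden randomisation by conditional probabilities goes back to Kuhn [Kuh53].

**AG reasoning for models with uncertainty.** The closest work is [MQK26] and its conference version [MQK25]. The formula for $\tau$ in Lemma 3.2 is their Definition 3.1. A conditional distribution like $\kappa$ appears in their translation from an infinite PA back to an rPA. The two-step comparison in Theorem 6.2 is also theirs. The factorisation behind Lemma 6.1 is familiar from sequence-form games [vS96]. Their simulation-based rule is a separate result that we do not treat.

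**Our contribution.** We define the strategy and the nature together, directly on the extended component. The equality of the two distributions is then just the chain rule, and the only remaining check is one convex combination. This check replaces the reduction to infinite PAs, both strategy translations, the bisimulation, and the appeal to the rules and preservation lemmas of [KNPQ13]. Lemma 4.2(b) replaces the product with a bad-prefix automaton.

## 8. Conclusion

**Summary.** What a convex component sees of a composed run is a run of that component. This single fact gives the asymmetric and circular rules for parametric and robust PAs, for safety and under fairness. A change of measure then gives the monotonicity rule.

**Future work.** For interval components, the distributions that satisfy (M) form a polytope described by linearly many inequalities. It would be useful to know how much precision this relaxation loses compared with $\parallel^{conv}$.

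## Appendix A. Omitted Proof for Section 6

The following lemma is used only in Theorem 6.2(b), where it takes the place of the proposition refuted in Example 6.4. Two PAs have *the same graph* if they differ only in the values of their positive transition probabilities. We write $\mathrm{val}$ for the probability of a fixed language, or the expected total of a fixed non-negative reward function.

**Lemma A.1.** *Let $\mathcal N$ and $\mathcal N_+$ have the same graph, and let $\sigma$ be complete and $\mathcal C$-fair in both. There are complete strategies $\sigma_n$, each $\mathcal C$-fair in every PA with this graph, such that*

$$\mathrm{val}_{\mathcal N}(\sigma)\le\liminf_n\mathrm{val}_{\mathcal N}(\sigma_n)\qquad\text{and}\qquad\limsup_n\mathrm{val}_{\mathcal N_+}(\sigma_n)\le\mathrm{val}_{\mathcal N_+}(\sigma).$$

*Proof.* We follow $\sigma$ as long as it meets certain deadlines, and otherwise switch to a fallback strategy. The fallback is a standard end-component construction (cf. [BK08, Section 10.6]).

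*The fallback.* Consider the run of $\sigma$ in $\mathcal N_+$. Let $E$ be the set of state-action pairs that it takes with positive probability. Let $F\subseteq E$ be the set of those that it takes infinitely often with positive probability. An $E$-state is a state with a pair in $E$, and $F$-states are defined likewise.

Successors of $E$-pairs are $E$-states, because the run almost surely does not stop. Successors of $F$-pairs are $F$-states, because a pair taken infinitely often almost surely yields each of its successors infinitely often.

Almost surely, the run uses only $E$-pairs, eventually uses only $F$-pairs, and is fair. Hence every $E$-state can reach an $F$-state through $E$-pairs. Also, for each $D\in\mathcal C$, every $F$-state can reach a step labelled in $D$ using only $F$-pairs.

Let $\rho$ choose uniformly among the $F$-pairs in $F$-states, and among the $E$-pairs in the other $E$-states. In any PA with this graph, $\rho$ induces a finite Markov chain on the $E$-states. This chain enters the $F$-states in finite expected time, stays there, and is fair.

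If $\sigma$ has finite expected reward in $\mathcal N_+$, then all $F$-pairs have reward zero. In that case the expected reward of $\rho$ in $\mathcal N_+$ is at most some $K<\infty$ from every $E$-state.

*The deadlines.* Given $n$, choose times $n=t_0<t_1<\cdots$. Block $k$ consists of steps $t_k+1,\dots,t_{k+1}$, and it *fails* if it has no label from some $D\in\mathcal C$. Since $\sigma$ is fair in both PAs, we can choose $t_{k+1}$ so large that block $k$ fails under $\sigma$ with probability at most $2^{-n-k-1}$ in both.

Let $\sigma_n$ follow $\sigma$ until the end of the first failed block, and $\rho$ from then on. Complete it arbitrarily where it is undefined. The same finite paths have positive probability under $\sigma$ in all PAs with this graph, so a switch almost surely happens in an $E$-state. Thus $\sigma_n$ is fair in all these PAs: either no block fails, or $\rho$ takes over.

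*The values.* In each of $\mathcal N$ and $\mathcal N_+$, couple the runs of $\sigma$ and $\sigma_n$ so that they agree until the switch. They agree on the first $n$ steps, and they agree forever with probability at least $1-2^{-n}$. This proves both inequalities for languages.

For rewards, $\mathrm{val}_{\mathcal N}(\sigma_n)$ is at least the expected reward of the first $n$ steps under $\sigma$, which tends to $\mathrm{val}_{\mathcal N}(\sigma)$ by monotone convergence. The second inequality is trivial if $\mathrm{val}_{\mathcal N_+}(\sigma)=\infty$. Otherwise it follows from $\mathrm{val}_{\mathcal N_+}(\sigma_n)\le\mathrm{val}_{\mathcal N_+}(\sigma)+2^{-n}K$. ∎
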